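\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\CELL}{\mathcal C}
\title{On facet colorings and the second smallest volume\\
of an ideal right-angled four-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kolpakov recently proved that an entirely ideal right-angled hyperbolic
four-polytope other than the regular 24-cell has volume at least
$8\pi^2/3$, and that only the double of the 24-cell attains this value.
We give a short proof of both assertions. The facets have a natural
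coloring in three colors, and a single color class already accounts for
the whole gap. In the equality case, four pairwise asymptotic walls
determine a hyperplane that cuts the polytope into two 24-cells.
No classification of three-polyhedra and no machine computation is used.
\end{abstract}

\section{Introduction}

The volume of an ideal right-angled four-polytope measures how far its
two-dimensional faces are from being triangles. A nontriangular face
distorts nearby cusps, and a distorted cusp forces nontriangular faces
in other facets. A gap in the volume spectrum results when these faces
can be counted without repetition.

The smallest volume is known for compact and for ideal polytopes. Guo and
Zheng~\cite{GuoZheng} proved that the 120-cell is the unique minimizer
among compact right-angled four-polytopes. Among ideal ones the unique
minimizer is the 24-cell, by a theorem of Kolpakov~\cite{K12}, who has now
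also determined the second smallest~\cite{K26}. His proof of the latter
result examines the small three-polyhedra that could occur as facets,
reduces the equality case to octahedra and doubled octahedra, and then
applies a structure theorem for polytopes with those facets.

This paper gives a shorter proof, in which the types of the facets are
never determined. One inequality gives the lower bound, and equality in
it supplies the cutting hyperplane.

\subsection{Main results}

Throughout, $P\subset\HH^4$ is a convex four-polytope with finitely many
facets and finite volume. We assume that it is \emph{entirely ideal} (it
has no finite vertex) and \emph{right-angled} (its dihedral angles all
equal $\pi/2$). The regular ideal 24-cell, denoted by $\CELL$, is such a
polytope. We take the following published result as known.

\begin{theorem}[Minimum volume {\cite[Theorem~3]{K12}}]\label{thm:minimum}
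We have $\Vol(P)\ge4\pi^2/3$, and $\Vol(P)=4\pi^2/3$ if and only if $P$ is
isometric to $\CELL$.
\end{theorem}

Our purpose is to prove~\cite[Theorem~1.2]{K26}.

\begin{theorem}[Second volume]\label{thm:gap}
Suppose that $P$ is not isometric to $\CELL$. Then
\[
 \Vol(P)\ge\frac{8\pi^2}{3},
\]
with equality if and only if $P$ is isometric to the double of $\CELL$,
that is, the union of $\CELL$ and its mirror image in a facet. The double
has $42$ vertices, $168$ edges, $164$ ridges and $38$ facets.
\end{theorem}

\subsection{Outline of the proof}

Give a $k$-gonal ridge the defect $k-3$. The lower bound says that the
total defect $W$ is either zero or at least $12$. We proceed in three steps.
\begin{enumerate}
\item We color the facets so that adjacent facets have different colors
and facets opposite at a cusp have the same color. Facets of one color
share no ridge, so their defects add up to at most $W$.
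\item A comparison of the two ends of an edge shows that a facet of
positive defect has either defect two and eight nonsquare cusps, or defect
at least three and at least three nonsquare cusps. Opposite each such cusp
lies another facet of positive defect and the same color. Hence
$W\ge9\cdot2$ or $W\ge4\cdot3$.
\item If $W=12$, the facets of positive defect form two pairwise
asymptotic quadruples. Their walls are orthogonal to one hyperplane, and
Theorem~\ref{thm:minimum} identifies the pieces on its two sides.
\end{enumerate}

\subsection{Previous work}

Apart from standard facts about polytopes, we use only
Theorem~\ref{thm:minimum} and the formulas of~\cite[Lemmas~1--2]{K12},
which are recalled in Section~\ref{sec:defect}. No result of~\cite{K26} is
assumed, but several of its ideas are kept: the defects, the passage to the
opposite facet at a nonsquare cusp, the use of sums of opposite normals,
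the cut along an octahedron, and the final appeal to flag-transitivity.
Its further theorem on chains of 24-cells~\cite[Theorem~1.3]{K26} is
neither needed nor reproved here.

The three-coloring of $\CELL$ is classical; see, for example, its use by
Kolpakov and Martelli~\cite{KM}. For general $P$ the coloring can be
deduced, after truncating the vertices, from Joswig's theorem~\cite{Joswig}
that the facets of a simple $n$-polytope whose two-faces are all even can
be properly colored with $n$ colors. We give a direct proof by his method.
Lemma~\ref{lem:edge} is an elementary calculation of horocyclic lengths,
of the kind familiar from Penner's work~\cite{Penner}. The new steps are
the count within one color class, Proposition~\ref{prop:cusps}, and the
resulting treatment of equality.

\section{Volume, defects and cusp sections}\label{sec:defect}

We include the ideal vertices, or \emph{cusps}, in $P$, so that $P$ is a
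compact Euclidean polytope in the Klein model. A \emph{ridge} is a
two-dimensional face, and a \emph{wall} is the hyperplane spanned by a
facet. Each wall has an outward unit normal in $\mathbb R^{4,1}$, where
$\ip xx=-x_0^2+x_1^2+\dots+x_4^2$.

A small horosphere at a cusp $u$ meets $P$ in a rectangular box. The six
facets through $u$ thus form three \emph{opposite pairs}. Write $F_u$ for
the facet opposite $F$ at $u$. The walls of $F$ and $F_u$ are asymptotic
at $u$, so their normals $n$ and $n'$ have the following property:
\begin{equation}\label{eq:null}
 \ip n{n'}=-1,\quad\text{and $n+n'$ is a future null vector representing $u$.}
\end{equation}
In particular, different cusps $u$ of $F$ give different facets $F_u$.

Let $(v,e,r,f)$ be the face vector of $P$, and let $k(R)$ be the number of
sides of a ridge $R$. The \emph{defects} of $P$ and of a facet $F$ are
\[
 W=\sum_R\bigl(k(R)-3\bigr),\qquad d(F)=\sum_{R\subset F}\bigl(k(R)-3\bigr).
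\]
Call $F$ \emph{positive} if $d(F)>0$. A box has eight corners and twelve
edges, so $e=4v$ and $\sum_Rk(R)=12v$. Euler's formula and the volume
formula $\Vol(P)=(v-f+4)\pi^2/3$ of~\cite[Lemma~2]{K12} then give
\begin{equation}\label{eq:volume}
 e=4v,\qquad r=3v+f,\qquad W=3(v-f),\qquad
 \Vol(P)=\frac{4\pi^2}{3}\Bigl(1+\frac W{12}\Bigr).
\end{equation}

A facet $F$ is itself ideal and right-angled. Its section at a cusp is a
rectangle, namely one face of the box. We call the cusp \emph{square} or
\emph{nonsquare} in $F$ according to the shape of this rectangle, and
write $s(F)$ for the number of nonsquare cusps. If $F$ has $v_F$ cusps,
then it has $2v_F$ edges and $v_F+2$ faces. Therefore
\begin{equation}\label{eq:facet}
 d(F)=v_F-6,\qquad \sum_{R\subset F}\bigl(4-k(R)\bigr)=8.
\end{equation}
By the second identity, at least eight faces of $F$ are triangles.

\section{Three colors for the facets}

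\begin{lemma}\label{lem:color}
The facets of $P$ can be colored with three colors so that facets sharing
a ridge have different colors, and facets opposite at a cusp have the same
color.
\end{lemma}
\begin{proof}
Let $X_u$ be the set of the three opposite pairs at the cusp $u$. An edge
$uw$ lies in three facets, one from each pair in $X_u$ and also one from
each pair in $X_w$. It therefore defines a bijection $X_u\to X_w$. Compose
these bijections around the boundary of a ridge $F\cap G$. The resulting
permutation fixes the pair containing $F$ and the pair containing $G$, so
it is the identity. Since the two-skeleton of $P$ is simply connected, we
can identify all the sets $X_u$ with one set of three colors, compatibly
with every edge. Give a facet the color of the pair containing it at any
one of its cusps. The choice of cusp does not matter, because the edge
graph of the facet is connected. Both required properties can now be read
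off at a common cusp.
\end{proof}

\section{Triangles detect nonsquare cusps}

In this section we work inside one facet $F$. For a triangular face $T$
and a cusp $u$ of $T$, let $\rho_T(u)$ be the aspect ratio of the rectangle
at $u$, with the side lying in $T$ as numerator. Thus $u$ is square exactly
when $\rho_T(u)=1$.

\begin{lemma}\label{lem:edge}
Let $uw$ be an edge of a triangular face $T$, and let $R$ be the other face
of $F$ containing it. Then $\rho_T(u)\rho_T(w)=1$ if and only if $R$ is a
triangle. In particular:
\begin{enumerate}
\item[(i)] if $R$ is a triangle, then $u$ and $w$ are both square or both
nonsquare;
\item[(ii)] if $u$ is square, then $w$ is square if and only if $R$ is a
triangle.
\end{enumerate}
\end{lemma}
\begin{proof}
In the upper half-space model of $\HH^3$, place $u$ at $\infty$ and $w$ at
the origin. We may assume that $F$ lies over the rectangle
$[0,\alpha]\times[0,\beta]$, with $T$ over the first axis and $R$ over the
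second. Then $\rho_T(u)=\alpha/\beta$, and the third vertex of $T$ is
$(\alpha,0)$. The vertex of $R$ that follows $u,w$ is $(0,\gamma)$, where
$0<\gamma\le\beta$, and $\gamma=\beta$ exactly when $R$ is a triangle.
Inversion in the unit sphere sends $w$ to $\infty$, and sends its neighbors
$u$, $(\alpha,0)$, $(0,\gamma)$ to $(0,0)$, $(1/\alpha,0)$, $(0,1/\gamma)$.
Hence $\rho_T(w)=\gamma/\alpha$ and $\rho_T(u)\rho_T(w)=\gamma/\beta$.
\end{proof}

\begin{proposition}\label{prop:cusps}
Let $F$ be a facet of $P$.
\begin{enumerate}
\item[(a)] If $d(F)=0$, then $s(F)=0$.
\item[(b)] If $d(F)>0$, then $s(F)\ge3$. If $s(F)=3$, any two nonsquare
cusps are joined by a diagonal of a nontriangular face of $F$.
\item[(c)] If $0<d(F)<3$, then $d(F)=2$ and $s(F)=8$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) All faces are triangles. By Lemma~\ref{lem:edge}, any two of the three
positive numbers $\rho_T(u)$ attached to a face $T$ have product one. So
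each of them equals one.

(b) Suppose that $d(F)>0$ and $s(F)\le3$. Call a face \emph{plain} if it is
a triangle with three square cusps. We first find a plain face. No
nonsquare cusp lies in four triangles, since by~(i) its four neighbors
would be nonsquare too. If each nonsquare cusp lies in at most two
triangles, at most six triangles fail to be plain. If one lies in three,
then by~(i) the middle triangle has three nonsquare cusps. This triangle
uses three of the at most nine incidences between triangles and nonsquare
cusps, so at most seven triangles fail to be plain. As $F$ has at least
eight triangles, a plain face exists.

Not every face is plain, because $d(F)>0$. We may therefore choose a plain
face $T=u_1u_2u_3$ that shares an edge with a face that is not plain.
By~(ii), the three faces across the edges of $T$ are triangles
$u_ju_lw_i$, where $\{i,j,l\}=\{1,2,3\}$. By the choice of $T$, some $w_i$
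is nonsquare. The fourth face $Q_i$ at $u_i$ has consecutive vertices
$w_j,u_i,w_l$; see Figure~\ref{fig:plain}. In particular $w_1,w_2,w_3$ are
distinct. Applying~(ii) to the edges $u_iw_j$ and $u_iw_l$ gives
\[
 w_j\text{ is square}\iff Q_i\text{ is a triangle}\iff w_l\text{ is square}.
\]
Hence all three $w_i$ are nonsquare and no $Q_i$ is a triangle. Thus
$s(F)=3$, and $w_jw_l$ is a diagonal of $Q_i$.

(c) Give each face of $F$ the color of the other facet containing it. Two
colors occur, and each edge of $F$ lies in one face of each. The sum of
$k(R)-3$ over the faces of either color is therefore congruent to $2v_F$
modulo three. These two sums are nonnegative and their total is one or two,
so both equal one. Thus $d(F)=2$, and $v_F=8$ by~\eqref{eq:facet}. Moreover,
all faces are triangles except for one quadrilateral of each color.

A triangle can border only the quadrilateral of the other color. At least
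two of its edges are thus shared with triangles, and by~(i) its cusps are
all square or all nonsquare. Every edge lies in a triangle, except possibly
one common to the two quadrilaterals, and the edge graph of $F$ stays
connected when one edge is removed. So the eight cusps are all square or
all nonsquare. By~(b) they are nonsquare.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.1,line join=round,every node/.style={font=\small}]
 \coordinate (u1) at (90:.6);   \coordinate (w1) at (270:2.4);
 \coordinate (u2) at (210:.6);  \coordinate (w2) at (30:2.4);
 \coordinate (u3) at (330:.6);  \coordinate (w3) at (150:2.4);
 \draw[thick,fill=blue!7] (u1)--(w3)--(u2)--(w1)--(u3)--(w2)--cycle;
 \draw[thick] (u1)--(u2)--(u3)--cycle;
 \draw[dashed,thick,red!70!black] (w1)--(w2)--(w3)--cycle;
 \foreach \p in {w1,w2,w3}{\fill (\p) circle (2pt);}
 \node at (0,0) {$T$};
 \node at (90:.85) {$u_1$};  \node at (210:.88) {$u_2$}; \node at (330:.88) {$u_3$};
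 \node at (270:2.7) {$w_1$}; \node at (30:2.75) {$w_2$}; \node at (150:2.75) {$w_3$};
 \node at (90:1.5) {$Q_1$};  \node at (210:1.55) {$Q_2$}; \node at (330:1.55) {$Q_3$};
\end{tikzpicture}
\caption{The faces around the plain triangle $T$. The marked cusps are
nonsquare, and the dashed lines are diagonals of the faces $Q_i$.}
\label{fig:plain}
\end{figure}

\section{One color gives the volume gap}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
By Theorem~\ref{thm:minimum} and~\eqref{eq:volume} we have $W>0$, so
positive facets exist. Let $F$ be any one of them. If $u$ is nonsquare in
$F$, then it is nonsquare in $F_u$, because opposite faces of a box are
congruent. Hence $F_u$ is positive, by Proposition~\ref{prop:cusps}(a).
The facets $F_u$ are distinct and have the color of $F$. Since a ridge lies
in at most one facet of that color,
\begin{equation}\label{eq:main}
 W\ \ge\sum_{G\text{ of the color of }F}d(G)\ \ge\
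 d(F)+\sum_{u\text{ nonsquare in }F}d(F_u).
\end{equation}
By Proposition~\ref{prop:cusps}(c), every positive defect is at least two.
If some facet has defect two, take it as $F$; then $s(F)=8$ and
$W\ge9\cdot2=18$. Otherwise every positive defect is at least three, and
Proposition~\ref{prop:cusps}(b) gives
\begin{equation}\label{eq:twelve}
 W\ge3\bigl(1+s(F)\bigr)\ge12.
\end{equation}
In both cases $\Vol(P)\ge8\pi^2/3$ by~\eqref{eq:volume}.
\end{proof}

\section{From eight facets to an octahedral cut}

Assume in this section that $\Vol(P)=8\pi^2/3$, that is, $W=12$.

\begin{lemma}\label{lem:eight}
The positive facets are four facets $A_1,\dots,A_4$ of one color and four
facets $B_1,\dots,B_4$ of a second color. Each has exactly three nonsquare
cusps, at which it is opposite the other three members of its quadruple.
\end{lemma}
\begin{proof}
No facet has defect two, since $W<18$. Equality therefore holds throughout
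\eqref{eq:main} and~\eqref{eq:twelve}, for every positive facet $F$. This
says that $s(F)=3$, that $F$ and the three corresponding facets $F_u$ are
the only positive facets of their color, and that every nontriangular ridge
lies in a facet of this color. Now fix one nontriangular ridge. Its two
facets are positive and have different colors. It lies in no facet of the
third color, so no facet of that color is positive.
\end{proof}

\begin{lemma}\label{lem:cut}
Some hyperplane cuts $P$ into two entirely ideal right-angled four-polytopes.
\end{lemma}
\begin{proof}
Let $a_i$ and $b_i$ be the normals of $A_i$ and $B_i$. By~\eqref{eq:null},
$\ip{a_i}{a_j}=-1$ for $i\ne j$. This Gram matrix is nonsingular, and it is
also the Gram matrix of the four vectors
\[
 \tfrac1{\sqrt2}(1,\varepsilon_1,\varepsilon_2,\varepsilon_3,0),\qquad
 \varepsilon_m=\pm1,\quad\varepsilon_1\varepsilon_2\varepsilon_3=1.
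\]
After an isometry we may assume that these vectors are the $a_i$. The
nonsquare cusps of the facets $A_i$ are represented by the six sums
$a_i+a_j$. In the Klein model they are the signed coordinate vectors
$\pm\mathbf e_1,\pm\mathbf e_2,\pm\mathbf e_3$, and complementary pairs of
indices give antipodal points. Their convex hull is an ideal octahedron
$S\subset P$ in the hyperplane $H=\{x_4=0\}$.

Consider the cusp at which $B_i$ and $B_j$ are opposite. Its box is not a
cube, so at least two of its three pairs of faces are nonsquare. By
Proposition~\ref{prop:cusps}(a), it is therefore a nonsquare cusp of a
positive facet of another color, that is, of some $A_l$. So it is a vertex
of $S$. By~\eqref{eq:null}, each sum $b_i+b_j$ with $i\ne j$ has last
coordinate zero. The same follows for each $b_i$, since
$2b_i=(b_i+b_j)+(b_i+b_l)-(b_j+b_l)$.

The walls of all eight positive facets are thus orthogonal to $H$, and so
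they meet $H$ in eight different planes. Each of these planes supports $S$
and contains three of its vertices. They are therefore the eight face
planes of $S$, and
\[
 P\cap H=S.
\]

An edge of $S$ joins cusps of the form $a_i+a_j$ and $a_i+a_l$, both
nonsquare in $A_i$. By Proposition~\ref{prop:cusps}(b), it is a diagonal of
a nontriangular ridge. It passes through the relative interior of this
ridge, so the only facets containing it are the two that contain the ridge.
Both are positive. Consequently
\begin{equation}\label{eq:orthogonal}
 \text{every wall of $P$ containing an edge of $S$ is orthogonal to $H$.}
\end{equation}

In particular $H$ is not a wall. As $P\cap H$ is three-dimensional, $H$
cuts $P$ into two four-polytopes $P_+$ and $P_-$ with common facet $S$.
Their vertices are vertices of $P$ or of $S$, hence ideal. Their dihedral
angles along the triangles of $S$ are right by~\eqref{eq:orthogonal}, and
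their other dihedral angles are angles of $P$.
\end{proof}

\section{Equality and attainment}

\begin{proof}[Equality in Theorem~\ref{thm:gap}]
Let $\Vol(P)=8\pi^2/3$. By Theorem~\ref{thm:minimum}, the two pieces
$P_\pm$ of Lemma~\ref{lem:cut} both have volume $4\pi^2/3$ and are
isometric to $\CELL$. Let $\sigma$ be the reflection in $H$. The regular
cells $\sigma(P_+)$ and $P_-$ share the facet $S$ and lie on the same side
of it. By flag-transitivity, some isometry takes the first to the second
while preserving $S$ and a complete flag of $S$. It fixes $H$ pointwise and
preserves its sides, so it is the identity. Thus $P=P_+\cup\sigma(P_+)$ is
the double of $\CELL$.

Conversely, let $\sigma$ be the reflection in the wall $H$ of a facet $S$
of $\CELL$. The eight walls adjacent to $S$ are orthogonal to $H$, so their
half-spaces contain both $\CELL$ and $\sigma(\CELL)$. A segment from one
cell to the other therefore meets $H$ within $S$, and the union is convex.
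The facets adjacent to $S$ merge with their mirror images, and every
dihedral angle of the union is an angle of one of the cells. So the double
is right-angled and has volume $8\pi^2/3$. It is the convex hull of
$24+24-6=42$ ideal points, which are its vertices. Finally,
\eqref{eq:volume} with $v=42$ and $W=12$ gives $e=168$, $f=38$ and $r=164$.
\end{proof}

\end{document}
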